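\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Menger curves in Mandelbrot percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topology of Mandelbrot percolation in dimensions three and higher.
For every retention probability above the limiting percolation threshold and
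all sufficiently fine grids, we show that, almost surely, the full space model
has exactly one unbounded component, and all components are locally connected
and have no local cut points. If the limit set has topological dimension one,
then every non-degenerate component is a Menger curve, and the whole set is
homeomorphic to one fixed space. In three dimensions, we determine exactly the
probabilities for which this happens on all sufficiently fine grids.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Menger curve, or Menger sponge, is obtained from a cube by drilling holes
through it according to a fixed pattern at all scales. Menger introduced it in
the 1920's as a universal curve: every compact metric space of topological
dimension one embeds in it. Anderson \cite{A} proved that it is homogeneous and
gave a topological characterisation of it (see Theorem~\ref{anderson}).

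In 1974, Mandelbrot \cite{Man} proposed making the holes at random. One divides
the cube $[0,1]^m$ into $k^m$ equal subcubes, keeps each of them with
probability $p$, and iterates. In \cite[Section 23]{Man2}, he discussed how the
topology of the limit set changes with $p$. Chayes, Chayes and Durrett
\cite{CCD} confirmed his picture in the plane. They showed that the set is
totally disconnected below a critical probability and that, from this value on,
the plane tiled with independent copies contains a unique unbounded component.
Still in the plane, Meester \cite{Me} found arcs in the crossing components, and
Broman, Camia, Joosten and Meester \cite{BCJM} showed that the non-degenerate
components are unions of H\"older curves.

For $m\ge3$, work on connectivity has concentrated on the thresholds. Chayes,
Chayes, Grannan and Swindle \cite{CCGS} found a phase in which the set contains
separating sheets. Falconer and Grimmett \cite{FG} proved that, as $k\to\infty$,
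the threshold for crossing the cube tends to the critical probability $p_\LL(m)$
of site percolation on a certain lattice $\LL$. Orzechowski \cite{O} showed that
the threshold for sheets tends to $1-p_\MM(m)$ for another lattice $\MM$ (see
Section~\ref{perco}). Broman and Camia \cite{BC1,BC2} studied the discontinuity
of these transitions. For a survey, we refer to \cite{KT}.

These results tell when large components exist, but not what they are. For
$m\ge3$, we know of no earlier result on the uniqueness of the unbounded
component, on local connectedness or on the homeomorphism type of the
components. Two usual tools are missing. Curves in space need not cross, and two
components cannot be joined by filling in a cube, because a full cube has
probability zero. Note also that the components of a deterministic fractal
square are locally connected, whereas this may fail in three dimensions
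\cite{LRX}.

The distribution of the holes around typical points is well understood.
Berlinkov and J\"arvenp\"a\"a \cite{BJ} proved that, at almost all points with
respect to the natural measure, holes of any given relative size appear at a
positive proportion of scales (see also \cite{CORS}). However, the
non-degenerate components form a set of smaller Hausdorff dimension
\cite{BCJM}. To find out what the holes do to these components, one needs
information about every point.

In this paper, we prove that, on fine grids, random holes produce the same curve
as Menger's deterministic ones. Let $m\ge3$ and $p_0>p_\LL(m)$, let $k$ be large,
and let $p_0\le p<1$. We show that, almost surely, the full space model has
exactly one unbounded component, a bounded region meets only finitely many
components larger than a given size, and every component is locally connected
and has no local cut points (see Theorem~\ref{main}). If the limit set has
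topological dimension one, every non-degenerate component is a Menger curve, and
the homeomorphism type of the whole set depends neither on the realisation nor
on $m$, $k$ and $p$ (see Theorem~\ref{menger}). This occurs for an interval of
probabilities in every dimension $m\ge3$. For $m=3$, it occurs for all large $k$
if and only if
\[
p_\LL(3)<p\le1-p_\MM(3)
\]
(see Corollary~\ref{three}). Numerically, the endpoints are about $0.14$ and
$0.90$. For a fixed $k$, our method does not reach the critical probability
itself (see Remark~\ref{limits}).

Two ideas come from earlier work. Joining lattice clusters across the edges of
cubes goes back to \cite{FG}, and calling a cube good if it has at most one
defect at the next level goes back to \cite{CCD}. There they are used to
construct one crossing continuum. The new steps are to show that every continuum
in the limit set is attached to the continua constructed in this way, and that,
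at every point, there are arbitrarily small scales at which this can be done
avoiding the point.

Section~\ref{perco} contains the model and the facts about site percolation that
we quote. In Section~\ref{continua}, we collect the topological tools and bound
the topological dimension of the limit set. The main results are stated and
proved in Section~\ref{results}.

\section{Mandelbrot percolation}\label{perco}

Let $k\ge2$ and $0<p<1$. Unless otherwise stated, $m\ge3$. We use the maximum
norm $|\cdot|$ in $\R^m$ and $\Z^m$, and $\overline B(x,r)$ is the closed ball.
For $n\in\Z$, let $\cQ_n$ be the family of closed $k$-adic cubes in $\R^m$ with
side length $k^{-n}$. We call $n$ the \emph{level} of these cubes and use the
words child, parent, ancestor and descendant in the usual way. The cube
concentric with $Q$ and $\lambda$ times as wide is denoted by $\lambda Q$.

Each cube of level $n\ge1$ is labelled \emph{chosen} with probability $p$ and
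\emph{neglected} otherwise, independently of all other cubes. All cubes of level
$n\le0$ are chosen. We denote the labelling by $\omega$ and its law by $P$. For a
cube $Q$, let $K(Q)$ be the set of points $x$ for which there is a sequence
$Q=Q_0\supset Q_1\supset\cdots$ of successive children, all containing $x$, such
that $Q_i$ is chosen for all $i\ge1$. This set is compact, it depends only on the
labels of the proper descendants of $Q$, and it is the union of the sets $K(R)$
over the chosen children $R$ of $Q$. The \emph{Mandelbrot percolation set} and
the \emph{full space model} are
\[
K_\omega=K([0,1]^m)\quad\text{and}\quad F_\omega=\bigcup_{Q\in\cQ_0}K(Q).
\]

We treat these two closed sets simultaneously and let $E$ stand for either of
them. A cube is \emph{alive} if it and all its ancestors are chosen. When
$E=K_\omega$, we consider only levels $n\ge0$ and require in addition that alive
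cubes are contained in $[0,1]^m$. At every level $n$,
\begin{equation}\label{decomp}
E=\bigcup\{K(Q)\mid Q\in\cQ_n\text{ is alive}\}.
\end{equation}

We identify $\cQ_n$ with $\Z^m$ and call the cubes \emph{sites}. Lattice
distances and lattice diameters refer to this identification. In the graph $\MM$,
two distinct cubes of the same level are neighbours if they intersect. In the
graph $\LL$, they are neighbours if they have more than one common point, that
is, if their lattice distance is one and they agree in at least one coordinate.
The critical probabilities of site percolation on these graphs are $p_\MM(m)$ and
$p_\LL(m)$. The words \emph{adjacent} and \emph{connected}, when applied to
sites, refer to $\LL$. A \emph{cluster} of a set $U$ of sites is a connected
component of the set of chosen sites in $U$.

A \emph{continuum} is a non-empty compact connected metric space. For a continuum
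$X\subset E$, let
\[
\cA_n(X)=\{Q\in\cQ_n\mid Q\text{ is alive and }K(Q)\cap X\ne\emptyset\}.
\]

\begin{lemma}\label{trace}
Almost surely, for all continua $X\subset E$ and all levels $n$, the family
$\cA_n(X)$ is connected and has lattice diameter at least $k^n\diam X-1$.
\end{lemma}

\begin{proof}
A fixed point lies in at most $2^m$ cubes of each level, and so it belongs to a
given set $K(Q)$ with probability zero. Thus, almost surely, no set $K(Q)$
contains a vertex of a $k$-adic cube. Then $K(Q)\cap K(Q')=\emptyset$ whenever $Q$
and $Q'$ are distinct non-adjacent cubes of the same level. By \eqref{decomp}, the
finitely many compact sets $K(Q)$, $Q\in\cA_n(X)$, cover $X$. Both claims follow.
\end{proof}

Besides Harris' inequality, we use two classical results on site percolation.
The first is due to Menshikov \cite{Men} and Aizenman and Barsky \cite{AB}. The
second is the theorem of Grimmett and Marstrand \cite{GM} in its finite slab form
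\cite[Lemma 7.78]{G}. It is usually written out for the nearest neighbour
lattice, but the proof applies equally to $\LL$ and $\MM$, which have finite range
and all the symmetries of $\Z^m$ (compare \cite{FG}).

\begin{theorem}\label{lattice}
Let $\mathbb G$ be $\LL$ or $\MM$, and let the sites be open independently with
probability $q$.
\begin{enumerate}
\item If $m\ge2$ and $q<p_{\mathbb G}(m)$, the probability that a given site is
joined to distance $t$ by an open path decays exponentially in $t$.
\item If $m\ge3$ and $q_0>p_{\mathbb G}(m)$, there are an integer $T$ and
$\delta_0>0$ such that, for all $q\ge q_0$ and $t\ge T$, any two sites of the slab
$\{1,\dots,t\}^{m-1}\times\{1,\dots,T\}$ are joined by an open path inside the
slab with probability at least $\delta_0$.
\end{enumerate}
\end{theorem}

\section{Continua and topological dimension}\label{continua}

Throughout, $\dim$ is the topological dimension. A set is \emph{non-degenerate}
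if it has more than one point.

\begin{definition}
A point $x$ of a locally connected space $C$ is a \emph{local cut point} if it has
a connected open neighbourhood $V$ such that $V\setminus\{x\}$ is disconnected.
The space $C$ is \emph{nowhere planar} if none of its non-empty open subsets
embeds in $\R^2$.
\end{definition}

\begin{theorem}[Anderson \cite{A}]\label{anderson}
A one-dimensional locally connected continuum which has no local cut points and
is nowhere planar is homeomorphic to the Menger curve.
\end{theorem}

\begin{theorem}[\'Swi\c atkowski {\cite[Theorem 0.2]{S}}]\label{amalgam}
Up to homeomorphism, there is exactly one non-empty compact metric space such that
\begin{enumerate}
\item every non-degenerate component is homeomorphic to the Menger curve,
\item for all $r>0$, only finitely many components have diameter larger than $r$,
\item every non-empty open subset contains a non-degenerate component.
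\end{enumerate}
\end{theorem}

This space is called the \emph{dense amalgam of Menger curves}. To match the
conditions in \cite{S}, note that (ii) and (iii) make the non-degenerate
components a countably infinite null family of nowhere dense sets with dense
union. Moreover, distinct components of a compact metric space are separated by a
set which is both open and closed.

We also use the following standard facts (see \cite{HW,N}). If $C\subset\R^m$ is
closed and connected, $x\in C$ and $C\not\subset\overline B(x,r)$, then
$C\cap\overline B(x,r)$ contains a continuum joining $x$ to the boundary of the
ball. We refer to this as \emph{boundary bumping}. If $C$ is also locally
connected, its connected relatively open subsets are arcwise connected. A
countable union of compact totally disconnected subsets of $\R^m$ has dimension
at most zero. By the theorem of Frankl and Pontrjagin \cite{FP}, a compact nowhere
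dense subset of $\R^3$ which separates no connected open set has dimension at most
one.

The next proposition is valid for all $k\ge2$. Its first claim is essentially
contained in \cite{FG}.

\begin{proposition}\label{dimension}
The following statements hold almost surely.
\begin{enumerate}
\item If $m\ge2$ and $p\le p_\LL(m)$, then $K_\omega$ is totally disconnected.
\item If $p^2\le p_\LL(m-1)$, then $\dim K_\omega\le1$.
\item If $m=3$ and $p\le1-p_\MM(3)$, then $\dim K_\omega\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $Q$ \emph{occupied} if it is chosen and $K(Q)\ne\emptyset$, and \emph{vacant}
otherwise. The cubes of a fixed level $n\ge1$ are occupied independently, with a
probability $p'<p$ which does not depend on $n$.

(i) The families $\cA_n(X)$ consist of occupied cubes. By Lemma~\ref{trace} and
Theorem~\ref{lattice}(i), the probability that $K_\omega$ contains a continuum of
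diameter at least $r>0$ is at most $Ck^{mn}\exp(-crk^n)$ for all $n\ge1$, where
$C,c>0$ are constants. Hence it is zero.

(ii) Let $R$ and $R'$ be distinct intersecting cubes of the same level $n\ge0$.
Their common face has dimension $j\le m-1$. Every $j$-dimensional $k$-adic subcube
of it is a face of exactly one descendant of $R$ and one descendant of $R'$. Keep
the subcube if both of these are chosen. The resulting limit set $L(R,R')$ is a
$j$-dimensional Mandelbrot percolation set with parameter $p^2$. It is distributed
as the intersection of an $(m-1)$-dimensional one with a face of its initial cube.
By (i), it is almost surely totally disconnected.

Let $Q\ne Q'$ be of the same level, and let $x\in K(Q)\cap K(Q')$. Take sequences
$(Q_i)$ and $(Q_i')$ as in the definition of these sets. The dimension of the face
$Q_i\cap Q_i'$ is non-increasing and thus constant from some $i$ on. For this $i$,
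we have $x\in L(Q_i,Q_i')$. Therefore, all the sets $K(Q)\cap K(Q')$ are contained
in the union of the countably many sets $L(R,R')$, which has dimension at most
zero.

For $x\in K_\omega$, consider the union of those sets $K(Q)$, with $Q\in\cQ_n$
alive, which contain $x$. It is a neighbourhood of $x$ in $K_\omega$ of diameter at
most $2k^{-n}$, and its relative boundary is covered by the intersections
$K(Q)\cap K(Q')$. Hence $\dim K_\omega\le1$.

(iii) Almost surely, $K_\omega$ contains no rational point. Fix an open cube $V$
with rational vertices and sides parallel to the axes, and fix rational points
$a,b\in V$. Let $J_n$ be the event that some $\MM$-path of vacant cubes of level
$n$ inside $V$ covers both $a$ and $b$. For large $n$, there is a cubical array of
cubes of level $n$ inside $V$ covering $a$ and $b$. Any two sites $x$ and $y$ of
this array can be joined through the site $(x_1,y_2,y_3)$ using two slabs. Since
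$1-p'>p_\MM(3)$, Theorem~\ref{lattice}(ii) and Harris' inequality give
$P(J_n)\ge\delta_0^2$ for large $n$. The event $J_n$ depends only on the labels of
levels at least $n$. By the zero-one law, infinitely many of the events $J_n$ occur
almost surely.

The interior of a vacant cube misses $K_\omega$. Two intersecting cubes of the same
level have a common vertex, and some neighbourhood of this vertex misses
$K_\omega$. The points $a$ and $b$ also have such neighbourhoods. It follows that
$a$ and $b$ lie in the same component of $V\setminus K_\omega$. Thus, almost surely,
$V\setminus K_\omega$ is connected and dense in $V$ for all such $V$. Using chains
of overlapping cubes, we see that $K_\omega$ separates no connected open set. The
theorem of Frankl and Pontrjagin completes the proof.
\end{proof}

\section{Results}\label{results}

In this section, we fix $m\ge3$ and $p_0>p_\LL(m)$ and assume that $p_0\le p<1$
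and $k\ge300$. Let $\ell=\lfloor k/30\rfloor\ge10$. Divide $\{1,\dots,k\}$ into $30$
intervals of length $\ell$ or $\ell+1$. Taking products, we divide the children of
every cube into $30^m$ \emph{blocks}. A block is regarded both as a set of sites
and as a closed subset of $\R^m$. The blocks of one level are again indexed by
$\Z^m$, and we define their adjacency by means of $\LL$. A cluster of a block is
\emph{spanning} if it meets two opposite faces of the block in at least $m-1$ of
the $m$ coordinate directions.

\begin{definition}\label{defregular}
A cube $Q$ is \emph{regular} if the blocks formed by the cubes of the next level
in $3Q$ have the following properties.
\begin{itemize}
\item[(R1)] Every block $B$ has exactly one spanning cluster, denoted by $C(B)$.
\item[(R2)] If $B$ and $B'$ are adjacent, some site of $C(B)$ is adjacent to some
site of $C(B')$.
\item[(R3)] If $U$ is a union of blocks, every cluster of $U$ with lattice diameter
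at least $\ell$ contains $C(B)$ for some block $B\subset U$.
\end{itemize}
\end{definition}

Regularity depends only on the labels of the next level, and it does not matter
which cubes in $3Q$ are alive. Cubes of negative level are always regular. The
following lemma is proved by the usual method of exploring clusters one slab at a
time (compare \cite[Section 7.4]{G}).

\begin{lemma}\label{regular}
There is $k_0=k_0(m,p_0)\ge300$ such that, for all $k\ge k_0$ and all cubes $Q$,
\begin{equation}\label{small}
P(Q\text{ is not regular})\le\e,\quad\text{where }\e=(3k)^{-3m}.
\end{equation}
\end{lemma}

\begin{proof}
Take $T$ and $\delta_0$ from Theorem~\ref{lattice}(ii) for $\LL$ and $p_0$, and
assume that $\ell\ge T$. Split each of the intervals defining the blocks into
intervals whose lengths are between $T$ and $2T-1$. An \emph{$i$-layer} consists of
the sites whose $i$th coordinate lies in one of these shorter intervals. A
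\emph{plate} is a non-empty intersection of a layer and a block.

Any two sites of a plate lie in two intersecting slabs of size
$\ell\times\dots\times\ell\times T$ inside the plate. By Harris' inequality, they
are joined by a path of chosen sites inside the plate with probability at least
$\delta=\delta_0^2$. Say that a site \emph{succeeds} in a plate if it is joined in
this way to two fixed opposite corners of the plate. This has probability at least
$\delta^2$, and it implies that the site belongs to a spanning cluster of its
block.

In each direction, a block consists of at least $\ell/(2T)$ disjoint plates. Hence
it has no spanning cluster with probability at most $(1-\delta^2)^{\ell/(2T)}$.

Since $m\ge3$, any two spanning clusters of a block $B$ cross it in a common
direction $i$. Fix sites $x$ and $x'$ on the lower face of $B$ in this direction,
and reveal the $i$-layers of $B$ from below. Suppose that at least one layer has
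been revealed. If the clusters of $x$ and $x'$ are to cross $B$, their clusters in
the revealed part must have neighbours $y$ and $y'$ in the next layer. We select
these by a fixed rule. With conditional probability at least $\delta$, the sites
$y$ and $y'$ are joined in that layer, and the clusters merge. Thus $x$ and $x'$
lie in distinct crossing clusters with probability at most
$(1-\delta)^{\ell/(2T)-1}$. This deals with (R1).

Adjacent blocks $B$ and $B'$ have the same range in some direction $i$. In each
$i$-layer meeting them, fix adjacent sites $y\in B$ and $y'\in B'$. Both succeed
with probability at least $\delta^4$, independently for different layers. So the
probability that (R1) holds but (R2) fails for this pair is at most
$(1-\delta^4)^{\ell/(2T)}$.

Finally, fix a union $U$ of blocks, a site $x\in U$ and a direction $i$. Consider
the event that the cluster of $x$ in $U$ contains a site $z$ with $z_i\ge x_i+\ell$
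but contains no spanning cluster of a block. Reveal the sites of $U$ in and below
the $i$-layer of $x$, and then the higher layers one by one. On this event, at each
of the first $\ell/(2T)-1$ steps, the cluster of $x$ in the revealed part has a
neighbour $y\in U$ in the next layer, and $y$ does not succeed. Here $y$ is again
selected by a fixed rule. The plate of $y$ is unrevealed and contained in $U$.
Hence the event has probability at most $(1-\delta^2)^{\ell/(2T)-1}$.

There are $90^m$ blocks in $3Q$. Summing over the blocks, the sets $U$, the
directions and the sites, we find that $Q$ is not regular with probability at most
$C_mk^{2m}(1-\delta^4)^{\ell/(2T)-1}$, where $C_m$ depends only on $m$. For large
$k$, this is less than $\e$.
\end{proof}

From now on, we assume that $k\ge k_0$. The next definition takes all the finer
levels into account.

\begin{definition}\label{defgood}
A cube $Q$ is \emph{$0$-bad} if it is not regular. It is \emph{$(j+1)$-bad} if it is
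not regular, or if $3Q$ contains two $j$-bad cubes of the next level whose lattice
distance is at least $10$. A cube is \emph{bad} if it is $j$-bad for some $j$, and
\emph{good} otherwise.
\end{definition}

By induction, a $j$-bad cube is $(j+1)$-bad. Therefore, $Q$ is good if and only if
it is regular and the bad cubes of the next level in $3Q$ are within lattice
distance $9$ of each other. For a cube $R$ of the next level,
\begin{equation}\label{nested}
R\subset3Q\quad\text{implies}\quad5R\subset5Q.
\end{equation}
It follows by induction that the $j$-badness and the badness of $Q\in\cQ_n$ depend
only on the labels of the cubes of level larger than $n$ contained in $5Q$.

\begin{lemma}\label{bad}
Every cube is bad with probability at most $2\e$. For $n\ge0$, a cube of level $-n$
is bad with probability at most $2^{-n}$.
\end{lemma}

\begin{proof}
If $R$ and $R'$ are at lattice distance at least $5$, then $5R$ and $5R'$ have
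disjoint interiors, so $R$ and $R'$ are $j$-bad independently. If every cube is
$j$-bad with probability at most $2\e$, every cube is $(j+1)$-bad with probability
at most $\e+(3k)^{2m}(2\e)^2\le2\e$. This proves the first claim. Let $b_n$ be the
probability that a cube of level $-n$ is bad. Since cubes of negative level are
regular, $b_{n+1}\le(3k)^{2m}b_n^2\le\frac12b_n$.
\end{proof}

Next we show that good cubes are found around every point, with no exceptional set.

\begin{lemma}\label{scales}
Almost surely, every infinite sequence of successive children contains infinitely
many good cubes.
\end{lemma}

\begin{proof}
Fix successive children $Q_n\supset Q_{n+1}\supset\dots\supset Q_{n+t}$ with
$Q_j\in\cQ_j$. For $n\le j<n+t$, let $D_j$ be the event that $Q_j$ is not regular or
that $3Q_j$ contains a bad cube $R\in\cQ_{j+1}$ at lattice distance at least $5$
from $Q_{j+1}$. By the triangle inequality, $D_j$ occurs if $Q_j$ is bad. By
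Lemma~\ref{bad},
\[
P(D_j)\le\e+2\e(3k)^m\le\tfrac12k^{-m}.
\]
The event $D_j$ is determined by labels of level $j+1$ and by labels of larger
levels inside the sets $5R$, whose interiors are disjoint from that of $5Q_{j+1}$.
The events $D_i$, $i>j$, are determined by labels of levels larger than $j+1$ inside
$5Q_{j+1}$. Hence the events $D_j$ are independent.

For a given $Q_n$, there are $k^{mt}$ choices of the sequence. The probability that
one of them consists of bad cubes is thus at most $2^{-t}$. Letting $t\to\infty$ and
taking the union over the countably many cubes $Q_n$, we obtain the claim.
\end{proof}

In the next four lemmas, we fix $\omega$ satisfying the conclusion of
Lemma~\ref{trace}. An \emph{obstacle} is a possibly empty rectangular array of
blocks with at most three blocks in each direction. For a good cube $Q$, let $Z(Q)$
be the smallest rectangular array of blocks containing all bad cubes of the next
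level in $3Q$. Since $\ell\ge10$, it is an obstacle.

\begin{lemma}\label{obstacles}
Let $\cA$ be a connected family of cubes of the same level, and let $Z$ and $Z'$ be
obstacles of the next level. The blocks which lie in the cubes of $\cA$ and belong
to neither $Z$ nor $Z'$ form a connected family, which has members in every cube of
$\cA$.
\end{lemma}

\begin{proof}
Let $Q\in\cA$. An \emph{$i$-slice} of $Q$ consists of the blocks in $Q$ with a given
$i$th coordinate. Call it \emph{free} if this coordinate is outside the ranges of
both $Z$ and $Z'$. There are free slices in all directions, and slices in different
directions intersect. So the union of the free slices of $Q$ is connected.

Let $B\subset Q$ be a block belonging to neither obstacle. Of the $m$ coordinate
rows of blocks through $B$, at most one meets $Z$, since otherwise all coordinates
of $B$ would be in the ranges of $Z$. The same is true for $Z'$. As $m\ge3$, some row
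avoids both obstacles, and it joins $B$ to a free slice of $Q$.

Adjacent cubes $Q,Q'\in\cA$ agree in some coordinate $i$. A free $i$-slice of $Q$ and
the $i$-slice of $Q'$ with the same coordinate are both free, and they contain
adjacent blocks.
\end{proof}

For a good cube $Q$, let $G(Q)$ be the union of the clusters $C(B)$ over the blocks
$B\subset Q$ not belonging to $Z(Q)$. It consists of good chosen children of $Q$.
Define
\[
\Gamma_0(Q)=Q,\quad\Gamma_{j+1}(Q)=\bigcup_{R\in G(Q)}\Gamma_j(R)
\quad\text{and}\quad\Gamma(Q)=\bigcap_{j=0}^\infty\Gamma_j(Q).
\]
For a finite family $H$ of good cubes of the same level, we write
$\Gamma(H)=\bigcup_{R\in H}\Gamma(R)$. The compact sets $\Gamma_j(Q)$ decrease in
$j$, and therefore
\begin{equation}\label{coreeq}
\Gamma(Q)=\Gamma(G(Q))\subset K(Q).
\end{equation}

\begin{lemma}\label{core}
If $H$ is a non-empty finite connected family of good cubes, $\Gamma(H)$ is a
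continuum. For every good cube $Q$, the set $\Gamma(Q)$ has diameter at least
$\frac12\diam Q$ and does not embed in the plane.
\end{lemma}

\begin{proof}
By Lemma~\ref{obstacles} and (R2), the family $G(Q)$ is non-empty and connected. Let
$Q$ and $Q'$ be adjacent good cubes. Lemma~\ref{obstacles}, applied to $\{Q,Q'\}$,
$Z(Q)$ and $Z(Q')$, gives adjacent blocks $B\subset Q$ and $B'\subset Q'$ outside
both obstacles. By (R2), a member of $G(Q)$ is adjacent to a member of $G(Q')$.

By induction on $j$, we conclude that $\Gamma_j(Q)$ is a continuum for every good
$Q$ and that $\Gamma_j(Q)\cap\Gamma_j(Q')\ne\emptyset$ for all adjacent good $Q$ and
$Q'$. Both properties pass to decreasing intersections of compact sets, which gives
the first claim. The set $\Gamma(Q)$ meets every block of a free slice, so its
diameter is at least $(28\ell/k)\diam Q\ge\frac12\diam Q$.

The cube $Q$ contains an array of $5\times5\times3\times1\times\dots\times1$ blocks
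outside $Z(Q)$. Index them by $\{0,\dots,4\}^2\times\{0,1,2\}$. For
$i,j\in\{0,1,2\}$, let $Y_{ij}\subset\Gamma(Q)$ be the union of the sets
$\Gamma(C(B))$ over the blocks
\[
(t,2i,0),\quad(2j,2i,1)\quad\text{and}\quad(2j,t,2),\quad\text{where }0\le t\le4.
\]
By (R2) and the first claim, $Y_{ij}$ is a continuum. If $i\ne i'$ and $j\ne j'$,
every block used for $Y_{ij}$ differs from every block used for $Y_{i'j'}$ by at
least two in some coordinate. Hence $Y_{ij}\cap Y_{i'j'}=\emptyset$. Choose points
$a_i\in\bigcap_jY_{ij}$ and $b_j\in\bigcap_iY_{ij}$.

Suppose that $h\colon\Gamma(Q)\to\R^2$ is an embedding. We may join $h(a_i)$ to
$h(b_j)$ by a path in an arbitrarily small neighbourhood of $h(Y_{ij})$. This gives a
continuous map of the complete bipartite graph $K_{3,3}$ into the plane under which
edges without a common vertex have disjoint images. By van Kampen's theorem
\cite{vK}, there is no such map.
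\end{proof}

The following lemma is the main step. Its point is that $Y$ avoids $x$ and does not
depend on $X$.

\begin{lemma}\label{descent}
Let $Q\in\cQ_n$ be good and alive, and let $x\in K(Q)$. There is a continuum
$Y\subset(E\cap3Q)\setminus\{x\}$ which meets $\Gamma(Q)$ and has the following
property. For every continuum $X\subset E$ with $x\in X$ and $\diam X\ge2k^{-n}$,
there is a good alive cube $R\in\cQ_{n+1}$ such that
\[
R\subset3Q,\quad x\notin5R,\quad\Gamma(R)\subset Y
\quad\text{and}\quad K(R)\cap X\ne\emptyset.
\]
\end{lemma}

\begin{proof}
We measure lengths in units of $k^{-n-1}$, so that $Q$ has side length $k\ge30\ell$.
Let $\cA$ be the component of $Q$ in the family of alive cubes of level $n$ contained
in $3Q$. Take a block in $Q$ containing $x$, and let $Z'$ be the array of $3^m$ blocks
centred at it. Let $U$ be the union of the blocks which lie in the cubes of $\cA$ and
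belong to neither $Z(Q)$ nor $Z'$.

By Lemma~\ref{obstacles} and (R2), one cluster $H$ of $U$ contains $C(B)$ for all
blocks $B\subset U$. By (R3), every other cluster of $U$ has lattice diameter less
than $\ell$. Each $R\in H$ is alive, because it is a chosen child of an alive cube.
It is good, because it does not belong to $Z(Q)$. Its distance from $x$ is at least
$\ell$, because it does not belong to $Z'$, and so $x\notin5R$. By Lemma~\ref{core}
and \eqref{coreeq}, the set $Y=\Gamma(H)$ is a continuum in
$(E\cap3Q)\setminus\{x\}$. Since $U$ has a block in $Q$, the families $H$ and $G(Q)$
intersect. Hence $Y$ meets $\Gamma(Q)$.

Let $X$ be as in the statement. It remains to show that $H$ and $\cA_{n+1}(X)$
intersect. By boundary bumping, there is a continuum
$X'\subset X\cap\overline B(x,29\ell)$ joining $x$ to the boundary of this ball. The
ball lies in the interior of $3Q$. By Lemma~\ref{trace}, the family $\cA_n(X')$ is
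connected, and it contains $Q$. Thus $\cA_n(X')\subset\cA$.

The function $y\mapsto|y-x|$ maps $X'$ onto $[0,29\ell]$, and it maps each of the two
obstacles into an interval of length at most $4\ell$. The closed
$3\ell$-neighbourhoods of these two intervals have total length at most $20\ell$.
Consequently, some point $y\in X'$ is at distance more than $3\ell$ from
$Z(Q)\cup Z'$. Using boundary bumping again, take a continuum
$X''\subset X'\cap\overline B(y,2\ell)$ of diameter at least $2\ell$.

The cubes in $\cA_{n+1}(X'')$ are chosen, their parents belong to
$\cA_n(X')\subset\cA$, and they belong to neither obstacle. So they are chosen sites
of $U$. By Lemma~\ref{trace}, they form a connected family of lattice diameter at
least $2\ell-1\ge\ell$. Therefore $\cA_{n+1}(X'')\subset H$.
\end{proof}

\begin{lemma}\label{attach}
Let $Q\in\cQ_n$ be good and alive. If a continuum $X\subset E$ meets $K(Q)$ and
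$\diam X\ge2k^{-n}$, then some continuum in $E\cap5Q$ contains $\Gamma(Q)$ and meets
$X$.
\end{lemma}

\begin{proof}
Let $Q_0=Q$. Suppose that $Q_j\in\cQ_{n+j}$ is good and alive and that $K(Q_j)$ meets
$X$. Apply Lemma~\ref{descent} to $Q_j$ and a point of $K(Q_j)\cap X$. We obtain a
cube $Q_{j+1}\subset3Q_j$ of the next level with the same properties, and a continuum
$Y_j\subset E\cap3Q_j$ which meets $\Gamma(Q_j)$ and contains $\Gamma(Q_{j+1})$.

The set $\Gamma(Q)\cup\bigcup_jY_j$ is connected, and it lies in $E\cap5Q$ by
\eqref{nested}. Its distance from $X$ is zero, since $\Gamma(Q_j)\subset Q_j$ and
$Q_j$ meets $X$ for all $j$. Its closure is the required continuum.
\end{proof}

We can now describe all the components.

\begin{theorem}\label{main}
Let $m\ge3$ and $p_0>p_\LL(m)$. There is $k_0$ such that, for all $k\ge k_0$ and
$p_0\le p<1$, the following statements hold almost surely, both for $E=K_\omega$ and
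for $E=F_\omega$.
\begin{enumerate}
\item For all $r>0$, every bounded set meets only finitely many components of $E$
with diameter larger than $r$.
\item Every non-degenerate component of $E$ is locally connected, has no local cut
points and is nowhere planar.
\item The set $F_\omega$ has exactly one unbounded component.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $k_0$ from Lemma~\ref{regular}, and fix $\omega$ satisfying the conclusions of
Lemmas~\ref{trace} and \ref{scales}. We begin with two observations.

First, let $S$ be a bounded set and $n_0\ge0$. Start from the alive cubes of level
$n_0$ meeting $S$, and keep replacing each bad cube by its chosen children. By
Lemma~\ref{scales} and K\"onig's lemma, this process stops. Thus
\begin{equation}\label{cover}
E\cap S\subset\bigcup_{Q\in\mathcal F}K(Q)
\end{equation}
for a finite family $\mathcal F$ of good alive cubes of levels at least $n_0$. In
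particular, every $x\in E$ belongs to $K(Q)$ for arbitrarily small good alive cubes
$Q$.

Second, for a good alive cube $Q\in\cQ_n$, let $A(Q)$ be the component of $E\cap5Q$
containing $\Gamma(Q)$. If a component $C$ of $E$ meets $K(Q)$ and
$\diam C>4k^{-n}$, then
\begin{equation}\label{swallow}
C\cap K(Q)\subset A(Q)\subset C.
\end{equation}
Indeed, by boundary bumping, every $y\in C\cap K(Q)$ belongs to a continuum
$X\subset C\cap\overline B(y,2k^{-n})\subset5Q$ of diameter at least $2k^{-n}$.
Lemma~\ref{attach} shows that $X\subset A(Q)$.

\emph{Finiteness.} Use \eqref{cover} with $4k^{-n_0}<r$. By \eqref{swallow}, every
component which meets $S$ and has diameter larger than $r$ contains one of the
finitely many non-empty sets $A(Q)$, $Q\in\mathcal F$. This proves (i).

\emph{Local connectedness.} Let $C$ be a non-degenerate component and $x\in C$. Use
\eqref{cover} with $S=\overline B(x,1)$ and $4k^{-n_0}<\diam C$. Those compact sets
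$K(Q)$, $Q\in\mathcal F$, which contain $x$ cover a neighbourhood of $x$ in $E$. By
\eqref{swallow}, the union of the corresponding sets $A(Q)$ is a connected
neighbourhood of $x$ in $C$ of diameter at most $10k^{-n_0}$. Since every point of
$C$ has arbitrarily small connected neighbourhoods, $C$ is locally connected.

\emph{Non-planarity.} By \eqref{cover} and \eqref{swallow}, every non-empty open
subset of $C$ contains $\Gamma(Q)$ for some good cube $Q$. By Lemma~\ref{core}, it
does not embed in the plane.

\emph{Local cut points.} Let $V$ be a connected open neighbourhood of $x$ in $C$, and
let $y_1,y_2\in V\setminus\{x\}$. For $i=1,2$, take an arc $X_i\subset V$ from $x$ to
$y_i$. Choose a good alive cube $Q\in\cQ_n$ with $x\in K(Q)$ which is so small that
$C\cap5Q\subset V$ and $\diam X_i\ge2k^{-n}$ for $i=1,2$.

Lemma~\ref{descent} gives one continuum $Y$ and, for each arc $X_i$, a cube $R_i$. By
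Lemma~\ref{attach}, some continuum $Y_i\subset E\cap5R_i$ contains $\Gamma(R_i)$ and
meets $X_i$. Recall that $\Gamma(R_i)\subset Y$ and $x\notin Y\cup5R_i$. Hence
$Y\cup Y_1\cup Y_2$ is a continuum in $(E\cap5Q)\setminus\{x\}$ meeting both of the
connected sets $X_i\setminus\{x\}$. It is contained in $C$ and therefore in
$V\setminus\{x\}$. So $y_1$ and $y_2$ lie in the same component of
$V\setminus\{x\}$, which completes the proof of (ii).

\emph{The unbounded component.} Let $E=F_\omega$, and let $O_n$ be the connected
family of the $2^m$ cubes of level $-n$ containing the origin. By Lemma~\ref{bad} and
the Borel--Cantelli lemma, almost surely, the $(4k)^m$ cubes of level $-n$ in
$\overline B(0,2k^{n+1})$ are all good once $n$ is large. For large $n$ and
$Q\in O_{n+1}$, we then have $Z(Q)=\emptyset$, and $G(Q)$ consists of all children of
$Q$. By \eqref{coreeq} and Lemma~\ref{core}, the sets $\Gamma(O_n)$ form, for large
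$n$, an increasing sequence of continua whose diameters tend to infinity. They lie in
one unbounded component $C_\infty$.

If $C$ is any unbounded component and $n$ is large, then $C$ meets $K(Q)$ for some
$Q\in O_n$. By \eqref{swallow}, we have $\Gamma(Q)\subset C$. Hence $C=C_\infty$.
\end{proof}

\begin{theorem}\label{menger}
Let $m$, $k$ and $p$ be as in Theorem~\ref{main}. Almost surely, every
one-dimensional component of $K_\omega$ is homeomorphic to the Menger curve. Almost
surely, if $K_\omega\ne\emptyset$ and $\dim K_\omega\le1$, then $K_\omega$ is
homeomorphic to the dense amalgam of Menger curves. The condition
$\dim K_\omega\le1$ holds almost surely if $p\le\sqrt{p_\LL(m-1)}$, and also if $m=3$
and $p\le1-p_\MM(3)$.
\end{theorem}

Since $0<p_\LL(m)\le p_\LL(m-1)<1$, we have $p_\LL(m)<\sqrt{p_\LL(m-1)}$. Thus the
theorem applies to an interval of probabilities in every dimension $m\ge3$.

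\begin{proof}
The first claim follows from Theorems~\ref{main} and \ref{anderson}, and the last one
from Proposition~\ref{dimension}. If $\dim K_\omega\le1$, every non-degenerate
component is one-dimensional. So conditions (i) and (ii) of Theorem~\ref{amalgam}
hold, and it remains to verify (iii).

For every cube $Q'$ of non-negative level, fix a child $R$ with $5R\subset Q'$. Call
$Q'$ \emph{special} if $R$ is chosen and good and all other children of $Q'$ in $3R$
are neglected. This event depends only on the labels of the proper descendants of
$Q'$. By Lemma~\ref{bad}, its probability is at least $\frac12p(1-p)^{3^m}$. If $Q'$
is alive and special, $K(R)$ is both open and closed in $K_\omega$. It then contains
a non-degenerate component of $K_\omega$, namely the one containing $\Gamma(R)$.

Let $Q\subset[0,1]^m$ be a cube. Almost surely, if $Q$ is alive and
$K(Q)\ne\emptyset$, the number of its alive descendants of level $n$ tends to
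infinity, as for any surviving Galton--Watson process with a non-constant offspring
number. Given the labels up to level $n$, these descendants are special
independently. Hence, almost surely, every such $Q$ has an alive special descendant.
Every non-empty open subset of $K_\omega$ contains a non-empty set $K(Q)$ with $Q$
alive, and (iii) follows.
\end{proof}

In three dimensions, the range of probabilities in Theorem~\ref{menger} is the best
possible as $k\to\infty$.

\begin{corollary}\label{three}
Let $m=3$ and $0<p<1$. For all sufficiently large $k$, the following statements hold
almost surely on the event $K_\omega\ne\emptyset$.
\begin{enumerate}
\item If $p\le p_\LL(3)$, then $K_\omega$ is totally disconnected.
\item If $p_\LL(3)<p\le1-p_\MM(3)$, then $K_\omega$ is homeomorphic to the dense
amalgam of Menger curves.
\item If $p>1-p_\MM(3)$, then $\dim K_\omega=2$, and all components of $K_\omega$ are
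locally connected and have no local cut points.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two claims are contained in Proposition~\ref{dimension} and
Theorem~\ref{menger}. Let $p>1-p_\MM(3)$ and let $k$ be large. By Orzechowski's
theorem \cite{O}, with positive probability, no path in $[0,1]^3\setminus K_\omega$
joins the top face of the cube to the bottom face. A closed set separating the cube
has dimension at least two \cite{HW}, so $\dim K_\omega\ge2$ with positive
probability. By the branching argument in the previous proof, this holds almost
surely on the event $K_\omega\ne\emptyset$. Since $K_\omega$ has empty interior, its
dimension is two. In particular, $p>p_\LL(3)$ by Proposition~\ref{dimension}(i), and
Theorem~\ref{main} gives the rest.
\end{proof}

\begin{remark}\label{limits}
(a) For a given large $k$, Theorem~\ref{main} covers the whole phase with
non-degenerate components except for an interval of probabilities at its lower end.
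The length of this interval tends to zero as $k\to\infty$. We do not know whether the
conclusions hold at the critical probability, or whether the components are Menger
curves in the one-dimensional phase when $k$ is small.

(b) Independence and positivity of the retention probabilities are not enough for
these conclusions. Let $m=3$ and let $k$ be odd. Choose the children in the middle
horizontal layer of each cube with probability $k^{-3}$, and the other children with
a probability close to one. By a subcritical branching argument, the full space model
almost surely misses the dense countable family of horizontal planes whose heights
have $k$-adic digits eventually equal to $(k-1)/2$. Hence every component is planar.
On the other hand, each horizontal plane whose height is irrational and never has
this digit carries a planar Mandelbrot percolation, which almost surely has an
unbounded component \cite{CCD}. Thus there are infinitely many unbounded components.
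\end{remark}

\end{document}
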